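\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title{Hybrid algebras, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

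\begin{abstract}
Erdmann and Skowro\'nski proved that, up to socle equivalence, hybrid algebras are the blocks of idempotent algebras of weighted surface algebras. We give a short proof, which allows virtual arrows and small quivers. It works modulo the socle and removes one vertex at a time, so that each step changes at most two generators. We also shorten the proof of their theorem on Auslander--Reiten components of tame symmetric algebras with $2$-regular Gabriel quiver.
\end{abstract}

\maketitle

\section{Introduction}

This note is about two families of tame symmetric algebras and the class which interpolates between them. Throughout, $K$ is an algebraically closed field of any characteristic, and algebras are basic and finite-dimensional over $K$.

Brauer graph algebras and weighted surface algebras are both defined on a $2$-regular quiver with a permutation $f$ of the arrows. In a Brauer graph algebra each path $\alpha f(\alpha)$ is zero. In a weighted surface algebra \cite{WSA,GV,corr} one has $f^3=1$, and $\alpha f(\alpha)$ is a multiple of a path which follows a second permutation $g$. In \cite{HA}, Erdmann and Skowro\'nski impose the second kind of relation on a chosen set $\cT$ of triangles and the first kind elsewhere. They call the result a \emph{hybrid algebra}. Their main theorem is the following, where $R$ and $R'$ are \emph{socle equivalent} if $R/\soc R\cong R'/\soc R'$.

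\begin{theorem}\label{main1}
\begin{enumerate}[\rm(i)]
\item Let $\La$ be a weighted surface algebra and $e\in\La$ an idempotent. Then each block of $e\La e$ is socle equivalent to a hybrid algebra.
\item Each hybrid algebra is isomorphic to $e\La e$ for some weighted surface algebra $\La$ and some idempotent $e\in\La$.
\end{enumerate}
\end{theorem}

The difficulty comes from virtual and critical arrows, near which some zero relations are absent. The proof in \cite{HA} removes an arbitrary set of vertices at once and corrects the generators in seven local configurations. It treats several small algebras separately and relies on an appendix about bases. Our proof rests on three observations.

First, a path of length at least four which does not follow $g$ lies in the socle (Lemma~\ref{paths}). This follows from a few identities between $f$ and $g$, which hold whether or not vertices coincide. Second, part (ii) needs only a spanning set of the hybrid algebra. We therefore prove it first, and obtain the basis and the socle as consequences. Third, socle equivalence passes to idempotent algebras, so for part (i) it is enough to remove \emph{one} vertex from a \emph{hybrid} algebra. Then a single substitution repairs all the relations that fail. In one case it has to be accompanied by a change of parameter, and in another by a second substitution.

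For Theorem~\ref{main1} we quote one result, which is also an input in \cite{HA}: weighted surface algebras are symmetric and have a known dimension (Theorem~\ref{wsa}).

Several ingredients are due to Erdmann and Skowro\'nski. The contraction of $g$-cycles and the $*$-construction come from \cite{BGA} and \cite[Sections 2.4 and 5]{HA}. The element $y'$ in our substitution is used in \cite[Section 5]{HA}, and it appears earlier as the generator of a syzygy in \cite{GV} and \cite[Section 5]{corr}. Lemmas~\ref{special} and~\ref{paths} condense computations of the kind found in \cite[Sections 2--4]{corr} and \cite[Sections 3.1 and 7]{HA}. Demonet's algebras of partial triangulations \cite{Dem} are a related generalization of Brauer graph algebras which is compatible with idempotent algebras; we do not use them.

The second result of \cite{HA} is independent of the first.

\begin{theorem}\label{main2}
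Let $\La$ be a tame symmetric algebra whose Gabriel quiver is $2$-regular. The tree class of a stable Auslander--Reiten component of $\La$ is Dynkin, Euclidean, $A_\infty$, $A_\infty^\infty$ or $D_\infty$.
\end{theorem}

We use the same periodic module as \cite[Section 6]{HA}, but one long exact sequence replaces the computation of its homomorphisms.

Section~2 contains the definitions and the two lemmas on paths. Section~3 disposes of one degenerate family. Theorem~\ref{main1} is proved in Section~4, and Theorem~\ref{main2} in Section~5.

\section{Preliminaries and hybrid algebras}

\subsection{The setup}
Let $Q=(Q_0,Q_1,s,t)$ be a finite connected quiver in which two arrows start and two arrows end at each vertex. Paths are composed from left to right. We write $\ba$ for the other arrow starting at $s(\alpha)$. Fix a permutation $f$ of $Q_1$ with $s(f\alpha)=t(\alpha)$, and define $g$ by $g\alpha=\overline{f\alpha}$. Fix also weights $m_\alpha\geq1$ and parameters $c_\alpha\in K^*$, both constant on $g$-cycles. Let $n_\alpha$ be the size of the $g$-cycle of $\alpha$, and put $q_\alpha=m_\alpha n_\alpha$.

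A \emph{$g$-path} is a path of the form $\alpha\cdot g\alpha\cdots g^r\alpha$. Let $A_\alpha$ and $B_\alpha$ be the $g$-paths starting with $\alpha$ of lengths $q_\alpha-1$ and $q_\alpha$. Any path of positive length which is not a $g$-path contains a \emph{turn}
\[
u_\alpha=\alpha\cdot f\alpha .
\]
We call $g^{-1}\alpha\cdot u_\alpha$ and $u_\alpha\cdot gf\alpha$ the left and right \emph{extensions} of this turn.

A \emph{triangle} is an $f$-cycle of size $1$ or $3$. Let $\cT\subseteq Q_1$ be a union of triangles, and assume that $q_\alpha\geq2$ for all $\alpha\in\cT$. We use the following identities freely:
\begin{gather}
\ba=fg^{-1}\alpha=gf^{-1}\alpha,\qquad f^{-1}g\alpha=g^{-1}f\alpha,\notag\\
f^2\alpha=g^{-1}\ba\quad\text{and}\quad gf\alpha=fg^{-2}\ba\qquad\text{if }\alpha\in\cT.\label{id}
\end{gather}

\subsection{Hybrid algebras}
Put
\[
\cV=\{\sigma\mid \sigma,\bar\sigma\in\cT,\ q_\sigma=2\},\qquad
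\cC=\{\sigma\mid \sigma,\bar\sigma\in\cT,\ q_\sigma=3,\ f\sigma\in\cV\}.
\]
In the language of \cite{HA}, these are the virtual and the critical arrows which start at quaternion vertices. The set $\cV$ is invariant under $g$: for $\sigma\in\cV$, both $g\sigma=f^{-1}\bar\sigma$ and $\overline{g\sigma}=f\sigma$ lie in $\cT$. The arrows in $\cS=\cV\cup\cC$ are called \emph{special}. A turn $u_\alpha$ is \emph{special} if $\ba\in\cS$.

\begin{definition}\label{def}
The \emph{hybrid algebra} $H$ of these data is the quotient of $KQ$ by the following relations.
\begin{enumerate}[(1)]
\item $u_\alpha=c_{\ba}A_{\ba}$ for $\alpha\in\cT$, and $u_\alpha=0$ for $\alpha\notin\cT$.
\item Both extensions of each non-special turn are zero.
\item $c_\alpha B_\alpha=c_{\ba}B_{\ba}$ for all $\alpha$.
\item If each arrow lies in $\cV$ or has $q=1$, then $B_\alpha\alpha=0$ for all $\alpha$.
\end{enumerate}
If $\cT=Q_1$, then $H$ is a \emph{weighted surface algebra}.
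\end{definition}

This is \cite[Definition 3.3]{HA}. Our (2) combines its relations (2) and (2$'$), the latter being applied to $g^{-1}\alpha$.

In \cite{GV} a weighted surface algebra has at least two vertices. We also allow one vertex. This matters only in the tautological case $\cT=Q_1$ of Theorem~\ref{main1}(ii), where it cannot be avoided (Remark~\ref{local}). The proof of (ii) in \cite{HA} assumes $\cT\neq Q_1$.

\begin{assumption}\label{ass}
As in \cite[Assumption 3.4]{HA}, the following data with $\cT=Q_1$ are excluded.
\begin{enumerate}[(E1)]
\item $Q$ has two vertices, and $g$ consists of a loop in $\cV$ and a $3$-cycle of weight $1$.
\item $Q$ has three vertices and $\cV=Q_1$.
\item The data which define the singular triangle algebra or the singular spherical algebra of \cite[Section 3]{GV}.
\end{enumerate}
In each of these cases $q_\alpha\leq4$ for all arrows.
\end{assumption}

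Reversing the arrows replaces $f,g$ by $f^{-1},g^{-1}$, and $H$ by its opposite algebra. It preserves special turns, because for $A_\sigma=\sigma\cdot g\sigma$ the condition $f\sigma\in\cV$ is equivalent to $f^{-1}g\sigma\in\cV$. We refer to this as \emph{symmetry}.

We call $H$ \emph{degenerate} if $\alpha,\ba\in\cV$ for some $\alpha$. For the rest of this section $H$ is non-degenerate.

\subsection{Special arrows}

\begin{lemma}\label{special}
\begin{enumerate}[\rm(a)]
\item If $\sigma\in\cV$, then $f\sigma\notin\cS$.
\item If $\sigma\in\cC$, then $g\sigma,\,g^{-1}\sigma\notin\cS$.
\item If $\sigma\in\cS$, then $\bar\sigma\notin\cS$.
\item If $\sigma\in\cC$ and $\alpha=\bar\sigma$, then $g^3f\alpha=\alpha$ and $n_\alpha\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\gamma$ and $f\gamma$ were both in $\cV$, then so would be $g\gamma=\overline{f\gamma}$, and $H$ would be degenerate. Hence neither $f\sigma$ nor $f^2\sigma$ lies in $\cV$.

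(b) The arrow $g\sigma=f(g^{-1}f\sigma)$ is not special, by (a). If $g^{-1}\sigma$ were special, it would lie in $\cC$, and the same argument would give $\sigma\notin\cS$.

(c) Suppose $\sigma$ and $\alpha=\bar\sigma$ are special. Since $\sigma=fg^{-1}\alpha$, part (a) gives $\alpha\notin\cV$, and likewise $\sigma\notin\cV$. So both lie in $\cC$. Then $fg\sigma=gf\alpha$ and $f^2g\sigma=g^{-1}f\sigma$ both lie in $\cV$, contrary to (a).

(d) By \eqref{id} we have $gf\alpha=fg\sigma$. Hence $g^2f\alpha=\overline{f^2g\sigma}=\overline{gf\sigma}=f^2\sigma$, and $g^3f\alpha=\alpha$. If $n_\alpha$ divides $4$, we get $f\alpha=g\alpha$, which is impossible. If $n_\alpha=3$, we get $f\alpha=\alpha$, so $\sigma=g\alpha$ and $fg\sigma=\sigma$. Then $\{\alpha,\sigma,f\sigma,g\sigma\}$ is closed under $f$ and under $\gamma\mapsto\bar\gamma$, and we are in case (E1).
\end{proof}

\subsection{Paths and a spanning set}
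Let $J$ be the ideal of $H$ generated by the arrows. Put $z_i=c_\alpha B_\alpha$, where $s(\alpha)=i$, and let $Z$ be the span of the $z_i$. By relation (1),
\begin{equation}\label{tri}
\alpha\cdot f\alpha\cdot f^2\alpha=z_{s(\alpha)}\ \text{ if }\alpha\in\cT,\qquad
\alpha\cdot f\alpha\cdot f^2\alpha=0\ \text{ otherwise.}
\end{equation}
Let $\cB$ consist of the $e_i$, the $z_i$, and for each arrow $\alpha$ the $g$-paths starting with $\alpha$ of lengths $1,\dots,q_\alpha-1$. This list has $\sum_\alpha q_\alpha$ members.

\begin{lemma}\label{paths}
\begin{enumerate}[\rm(a)]
\item The right extension of $u_\alpha$ lies in $KA_\alpha$, and the left extension lies in $KA_{g^2f\alpha}$. Each of them is a scalar multiple of a non-special turn.
\item $JZ=ZJ=0$.
\item If $u_\alpha$ is not special, then $Ju_\alpha+u_\alpha J\subseteq Z$.
\item A path of length at least $4$ which contains a turn lies in $Z$. A path of length at least $\max\{4,q_\gamma\}$ which contains the arrow $\gamma$ lies in $Z$.
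\item $\cB$ spans $H$, and $J=\rad H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we consider only the right extension. It is zero unless $\sigma=\ba$ is special. In that case it equals $c_\sigma A_\sigma\cdot fg^{-2}\sigma$ by \eqref{id}, and so
\begin{equation}\label{ext}
u_\alpha\cdot gf\alpha=
\begin{cases}
c_\sigma u_\sigma&\text{if }\sigma\in\cV,\\
c_\sigma\,\sigma u_{g\sigma}=c_\sigma c_{f\sigma}u_\sigma&\text{if }\sigma\in\cC.
\end{cases}
\end{equation}
Now $u_\sigma=c_\alpha A_\alpha$, and this turn is not special by Lemma~\ref{special}(c).

(b) Let $z=\sum z_i$. Then $\alpha z=c_\alpha\alpha B_{g\alpha}=c_\alpha B_\alpha\alpha=z\alpha$, and we must show that this vanishes. Put $\sigma=\ba$. If $\sigma\notin\cS$, then $\alpha z=c_{f\alpha}\alpha B_{f\alpha}$ is zero, by (1) if $\alpha\notin\cT$ and by (2) if $\alpha\in\cT$. If $\sigma\in\cV$, then $z\alpha=c_\sigma\sigma u_{g\sigma}$. If $\sigma\in\cC$, then $z\alpha=\sigma u_{f\sigma}\alpha$ by \eqref{tri}. These contain an extension of $u_{g\sigma}$ and of $u_{f\sigma}$ respectively, and the turn in question is not special by Lemma~\ref{special}(a),(b).

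(c) This follows from (2), \eqref{tri} and (b).

(d) A path of length $3$ containing a turn is either of the form \eqref{tri} or an extension. By (a), (b) and (c), its product with an arrow on either side lies in the ideal $Z$. This gives the first statement. The second follows, since a $g$-path of length at least $q_\gamma$ which contains $\gamma$ lies in $Z$.

(e) By (1), (a), \eqref{tri} and (d), a path containing a turn lies in $Z$ or is a multiple of some $A_\gamma$. So $\cB$ spans $H$. By (d) and (b), $J$ is nilpotent.
\end{proof}

We can now state the result that we quote. It is \cite[Theorem 1.1 and Section 4]{GV}, with the relations as amended in \cite{corr}. The standing assumptions of those papers amount to non-degeneracy and the exclusion of (E1).

\begin{theorem}\label{wsa}
A non-degenerate weighted surface algebra with at least two vertices, subject to Assumption~\ref{ass}, is symmetric and has dimension $\sum_\alpha q_\alpha$.
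\end{theorem}

For these algebras $\cB$ is therefore a basis.

\section{The degenerate algebras}

The algebras in this section appear in \cite[Sections 4.1 and 4.3]{HA}.

\begin{lemma}\label{deg}
If $H$ is degenerate, then $\cT=Q_1$. Moreover $H\cong K$ or $H\cong K\times N$, where $N$ is a hybrid algebra with no distinguished triangles.
\end{lemma}

\begin{proof}
Let $\alpha,\ba\in\cV$. Then $\overline{f\alpha}=g\alpha=g^{-1}\alpha=f^2\ba$, and likewise $\overline{f\ba}=f^2\alpha$. So the union of the triangles of $\alpha$ and $\ba$ is closed under $\gamma\mapsto\bar\gamma$, and hence equals $Q_1$. As $|Q_1|$ is even, these triangles are distinct. They have equal size, since $f\alpha=\alpha$ implies $f^2\ba=\ba$, and conversely.

If both have size $1$, then $\alpha^2=c_\alpha\ba$ and $\ba^2=c_\alpha\alpha$. So $\alpha$ is a multiple of $\alpha^4$, and hence of $B_\alpha\alpha$, which is zero by (4). Thus $H\cong K$.

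Otherwise put $\beta=f\alpha$ and $\gamma=f\ba$. The cycles of $g$ are $(\alpha\ f^2\ba)$, $(\ba\ f^2\alpha)$ and $(\beta\ \gamma)$, and $m=m_\beta\geq2$ because (E2) is excluded. By (1), $\alpha$ is a multiple of $\alpha\beta\gamma$, and hence of $\alpha B_\beta$. By (3), it is then a multiple of $\alpha B_{g\alpha}=B_\alpha\alpha$, and so of $B_{\ba}\alpha=\ba\cdot u_{f^2\alpha}$. This is zero by (2), since $\overline{f^2\alpha}=\gamma\notin\cS$. So $\alpha=0$. In the same way $\ba=0$, and by symmetry $f^2\alpha=f^2\ba=0$.

The relations now reduce to $A_\beta=A_\gamma=0$. Hence $H\cong K\times N$, where $N$ is generated by the $2$-cycle $\beta,\gamma$ and paths of length $2m-1$ are zero. This is the hybrid algebra with $\cT=\emptyset$ in which $g$ consists of $(\beta\ \gamma)$ with weight $m-1$ and two loops with weight $1$.
\end{proof}

\section{Hybrid algebras as idempotent algebras}

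\subsection{The $*$-construction}

\begin{proposition}\label{star}
Let $H$ be a hybrid algebra with $\cT\neq Q_1$. Then $\cB$ is a basis of $H$, and $H\cong e\La e$ for an algebra $\La$ as in Theorem~\ref{wsa} and an idempotent $e\in\La$.
\end{proposition}

\begin{proof}
By Lemma~\ref{deg}, $H$ is non-degenerate. Assume first that there is no arrow with $q_\alpha=q_{\ba}=1$.

For each $\alpha\notin\cT$ add a vertex $x_\alpha$, replace $\alpha$ by two arrows $\alpha'\colon s(\alpha)\to x_\alpha$ and $\alpha''\colon x_\alpha\to t(\alpha)$, and add an arrow $\ve_\alpha\colon x_{f\alpha}\to x_\alpha$. This gives a connected $2$-regular quiver $Q^*$. Let $f^*$ have as cycles the triangles in $\cT$ and the cycles $(\alpha''\ \,(f\alpha)'\ \,\ve_\alpha)$. The cycles of $g^*$ are the subdivided cycles of $g$, together with cycles consisting of $\ve$-arrows. The former keep their weights and parameters, and the latter get weight $5$ and parameter $1$. These data, with all arrows distinguished, define $\La$. They are not excluded, because the $\ve$-arrows have $q^*\geq5$.

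The subdivided cycle of $\alpha$ has $q^*\geq2$, with equality exactly when $\alpha\in\cV$ or $q_\alpha=1$. If $q_\alpha=1$, then $\ba=f\alpha\notin\cT$, so that $\ba\notin\cV$. Hence equality cannot hold for both $\alpha$ and $\ba$, and $\La$ is non-degenerate.

Let $e=\sum_{i\in Q_0}e_i$. Define $\theta\colon KQ\to e\La e$ by fixing the arrows in $\cT$ and sending each other arrow $\alpha$ to $\alpha'\alpha''$. Then $\theta$ respects (3) and (4). It respects (1) for $\alpha\in\cT$, because the arrow $f^2\alpha$ which completes $A_{\ba}$ to $B_{\ba}$ is not subdivided. For $\alpha\notin\cT$, the path $\theta(u_\alpha)$ begins with the left extension of the turn $\alpha''(f\alpha)'$. This turn is not special, since $\overline{\alpha''}$ is an $\ve$-arrow. So $\theta(u_\alpha)=0$.

For (2) it remains to show that, if $\alpha\in\cT$ and $u_\alpha$ is special in $\La$, then it is special in $H$. Let $\sigma$ be the other arrow of $Q^*$ starting at $s(\alpha)$, so that $\sigma\in\cS^*$. Suppose $\ba\notin\cT$. Then the $g^*$-cycle of $\sigma=\ba'$ contains $\ba'$, $\ba''$ and $f^2\alpha$, while $f^*\sigma$ is an $\ve$-arrow; so $\sigma$ is not special. Hence $\sigma=\ba\in\cT$. If $\sigma\in\cV^*$, then $\sigma\in\cV$ by the second paragraph. If $\sigma\in\cC^*$, then $f\sigma\in\cV$ for the same reason. So $g^{-1}\sigma$, $\sigma$ and $g\sigma$ all lie in $\cT$, whence $q_\sigma=q^*_\sigma=3$ and $\sigma\in\cC$.

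Thus $\theta$ induces a homomorphism $H\to e\La e$. It maps the spanning set $\cB$ bijectively to the basis $\cB^*\cap e\La e$. So it is an isomorphism, and $\cB$ is a basis.

Finally, if $q_\alpha=q_{\ba}=1$, then $Q$ has one vertex and $H\cong K[x]/(x^2)$, with basis $\cB$. This is $e_iNe_i$ for the algebra $N$ in Lemma~\ref{deg} with $m=2$, and the first part of the proof applies to $N$.
\end{proof}

\begin{corollary}\label{basis}
Let $H$ be non-degenerate, with $\cT\neq Q_1$ or $|Q_0|\geq2$. Then $H$ is symmetric and has basis $\cB$. If $e$ is a sum of some of the $e_i$, then $\soc(eHe)=eZe$.
\end{corollary}

\begin{proof}
An idempotent algebra of a symmetric algebra is symmetric. So the first statement follows from Theorem~\ref{wsa} and Proposition~\ref{star}. For each summand $e_i$ of $e$, the module $e_iHe$ over $eHe$ has a simple socle, and this socle contains $z_i\neq0$.
\end{proof}

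\subsection{Removing one vertex}

\begin{proposition}\label{one}
Let $H$ be a non-degenerate hybrid algebra with at least two vertices. Let $w$ be a vertex and $e=1-e_w$. Then there are hybrid algebras $H_1,\dots,H_r$, each having an arrow outside its distinguished triangles, and an isomorphism
\[
H_1/Z_1\times\dots\times H_r/Z_r\ \cong\ eHe/eZe
\]
which matches the idempotents of the vertices.
\end{proposition}

\begin{proof}
(a) \emph{The quiver.} Let $\wt Q$ have the vertices of $Q$ other than $w$. For an arrow $\alpha$ with $s(\alpha)\neq w$, let $\wt\alpha$ be the shortest $g$-path which starts with $\alpha$ and does not end at $w$. These paths are the arrows of $\wt Q$. The cycles of $g$ induce a permutation $\wt g$ of them, so $\wt Q$ is $2$-regular, and $\wt g$ determines $\wt f$. Each cycle keeps its weight.

Let $\wt\cT$ be the union of the triangles in $\cT$ which avoid $w$. For $\alpha\in\wt\cT$ we have $\wt\alpha=\alpha$ and $\wt f\alpha=f\alpha$. Also $\wt q_\alpha\geq2$, since $\wt q_\alpha=1$ would force $q_\alpha=1$. As $Q$ is connected, each component of $\wt Q$ has an arrow outside $\wt\cT$. So for any parameters $\wt c$, the components define non-degenerate hybrid algebras, none of them excluded. Let $\wt H$ be their product.

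The $\wt g$-paths are the $g$-paths with neither end at $w$, and $\wt B_{\wt\alpha}=B_\alpha$. By Corollary~\ref{basis}, the arrows of $\wt Q$ generate $eJe$, and $\dim\wt H/\wt Z=\dim eHe/eZe$. It therefore suffices to choose $\wt c$ and generators of $eJe$, one for each arrow of $\wt Q$, which satisfy the relations of $\wt H/\wt Z$ modulo $Z$. We can take these relations to be:
\begin{enumerate}[(R1)]
\item the turns $\gamma\cdot\wt f\gamma$ for $\gamma\notin\wt\cT$;
\item the extensions in $\wt Q$ of $u_\alpha$, for $\alpha\in\wt\cT$ such that $u_\alpha$ is not special in $\wt H$ and $\wt q_{\ba}\geq3$;
\item $u_\alpha-\wt c_{\ba}\wt A_{\ba}$ for $\alpha\in\wt\cT$;
\item the paths $\wt B_\gamma$.
\end{enumerate}
Here the index $\ba$ stands for the arrow $\wt{\ba}$. We have omitted the extensions with $\wt q_{\ba}=2$, because they are redundant. For these, $\wt{\ba}\notin\wt\cT$ and (R3) makes $u_\alpha$ a multiple of $\wt{\ba}$. By \eqref{id}, its extensions are then multiples of the two turns in (R1) which contain $\wt{\ba}$.

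From now on, a relation \emph{holds} if it holds modulo $Z$. The \emph{length} of a monomial is its length in $Q$, and its \emph{factors} are its arrows in $\wt Q$.

\smallskip
(b) \emph{The first attempt.} Take the arrows of $\wt Q$ themselves as generators, and $\wt c=c$. Then (R3) and (R4) hold.

We claim that (R2) holds. By symmetry, consider a right extension of $u_\alpha$ which is not in $Z$. By Lemma~\ref{paths}(d) it has length $3$, so $t(gf\alpha)\neq w$. Also $\sigma=\ba$ is special in $H$. Since $\wt q_\sigma\geq3$, we have $\sigma\in\cC$, and the $g$-cycle of $\sigma$ avoids $w$. The remaining vertex of the triangles of $\sigma$ and $g\sigma$ is $t(f\sigma)=t(fg\sigma)=t(gf\alpha)$. So both triangles lie in $\wt\cT$, and $\sigma\in\wt\cC$. This contradicts the condition in (R2).

A monomial in (R1) of length $2$ is a turn $u_\alpha$ with $\alpha\notin\cT$, and so is zero. One of length at least $4$ lies in $Z$. Hence we are done unless some monomial in (R1) of length $3$ is not in $Z$. By symmetry we may assume that it is $\alpha y$, where
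\[
y=\beta\cdot g\beta,\qquad \beta=f\alpha,\qquad t(\beta)=w,\qquad \sigma:=\ba\in\cS.
\]
By Lemma~\ref{special}(c) we have $q_\alpha\geq3$. Write $A_\alpha=\alpha P$, so that $P$ is a $g$-path of length $q_\alpha-2$ starting with $g\alpha=\bar\beta$. By \eqref{ext}, $\alpha y=\lambda\alpha P$ with $\lambda\in K^*$. Name the arrows around $y$ as follows; the vertices shown need not be distinct.
\[
\vcenter{\xymatrix@R=1pc@C=2.2pc{
\bullet\ar[rd]^{\alpha}&&w\ar[rd]^{g\beta}&&\bullet\\
&\bullet\ar[ru]^{\beta}\ar@{~>}[rr]_{P}&&\bullet\ar[ru]^{\ve}\ar[rd]_{\pi}&\\
\bullet\ar[ru]_{\rho}&&&&\bullet}}
\qquad
\begin{aligned}
\ve&=fg\beta,\\ \rho&=g^{-1}\beta,\\ \pi&=g^2\beta.
\end{aligned}
\]

The arrows starting at $w$ are $g\beta$ and $f\beta=g^{-1}\sigma$. So the only other $g$-path of length $2$ with middle vertex $w$ is $g^{-2}\sigma\cdot g^{-1}\sigma$. If $\sigma\in\cV$, this is $B_\sigma$. If $\sigma\in\cC$, it is $A_{g\sigma}$, a multiple of the non-special turn $u_{f\sigma}$. In both cases its products with arrows lie in $Z$. Therefore \emph{the only relations which can fail are the two turns $\alpha y$ and $y\wt\ve$ containing $y$}.

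\smallskip
(c) \emph{The substitution.} Replace the generator $y$ by
\[
y'=y-\lambda P.
\]
Then $\alpha y'=0$. We show that $y'\ve\in Z$, so that all of (R1) now holds.

Suppose $\sigma\in\cV$. Then $\lambda=c_\sigma c_\alpha$, $f\beta=g\sigma$, $g\beta=f\sigma$ and $\ve=f^2\sigma=g^{-1}\alpha$. Hence
\[
y\ve=\beta u_{g\beta}=c_\sigma u_\beta=c_\sigma c_\alpha A_{g\alpha}=\lambda P\ve .
\]
Note that in this case
\begin{equation}\label{ends}
P\text{ starts with }f\rho\text{ and ends with }g^{-1}\ve=f^{-1}\pi,
\end{equation}
and that $q_\beta\geq3$, because $g\beta=f\sigma\notin\cV$.

Suppose $\sigma\in\cC$. By Lemma~\ref{special}(d), $\alpha=g^3\beta$ and $q_\beta=q_\alpha\geq5$. So $P$ ends with $g\beta$, and $P\ve$ has length at least $4$ and contains a turn. Hence $P\ve\in Z$. Moreover $y\ve=0$, because it extends $u_{g\beta}$ and $\overline{g\beta}=g^{-1}\sigma\notin\cS$.

In both cases $q_\beta>q_\sigma$. So the two $g$-cycles through $w$, those of $\beta$ and $\sigma$, are distinct, and each passes through $w$ once.

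\smallskip
(d) \emph{The other relations.} Consider the monomials in (R2)--(R4) which contain $y$. Since $y\notin\wt\cT$, an arrow of $Q$ just before $y$ is $\rho$, and an arrow just after $y$ is $\pi$. The monomial $y$ itself occurs only in (R3), and only if $q_\beta=3$ and $\rho\in\cT$. The substitution adds terms in which some copies of $y$ are replaced by $P$. We call a monomial \emph{unaffected} if these terms lie in $Z$.

\smallskip
\emph{Case 1: $q_\alpha=3$.} Then $\sigma\in\cV$ and $P$ is an arrow. By \eqref{ends}, $f\rho=P$ and $fP=\pi$.

If $P\notin\cT$, then $\rho P=0=P\pi$. Also $\rho,\pi\notin\cT$, so they are not arrows of $y$. Hence all monomials are unaffected.

If $P\in\cT$, then $\ve\in\cC$, since $f\ve=\sigma$ and $\bar\ve=\pi$. So $n_\beta\geq5$ by Lemma~\ref{special}(d). The turns $\rho P$ and $P\pi$ are not special, because $\bar\rho=g\pi$ and $\bar P=\beta$ lie on the $g$-cycle of $\beta$. Each monomial containing $y$ has at least three factors, and no two copies of $y$ are adjacent. So it is unaffected, by Lemma~\ref{paths}(c).

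\smallskip
From now on let $q_\alpha\geq4$. In a monomial of length at least $4$, the new terms have length at least $q_\alpha$ and contain $g\alpha$. So the monomial is unaffected, by Lemma~\ref{paths}(d). This leaves only $y$, $\rho y$ and $y\pi$. They occur only in (R3) and (R4), and only if $q_\beta\leq4$. We may therefore assume $q_\beta\in\{3,4\}$. Then $\sigma\in\cV$, and \eqref{ends} applies. In particular
\begin{equation}\label{five}
\rho P,\ P\pi\in Z\quad\text{if }q_\alpha\geq5.
\end{equation}

\smallskip
\emph{Case 2: $q_\beta=4$.} The monomials in question are $\rho y=A_\rho$ and $y\pi=A_\beta$, in (R3). By \eqref{five} we may assume $q_\alpha=4$. Then $\rho P$ and $P\pi$ are extensions of turns, and Lemma~\ref{paths}(a) gives
\[
\rho y'=\mu A_\rho,\qquad y'\pi=\mu'A_\beta\qquad(\mu,\mu'\in K).
\]
Computing $\rho y'\pi$ in two ways gives $\mu B_\rho=\mu'B_\rho$, so $\mu=\mu'$. If $\mu=0$, then $\rho y'=0=\alpha y'$, and so $y'\in\soc H=Z$. This is impossible, because $y$ and $P$ are distinct members of $\cB$ outside $Z$. Hence (R3) holds if we take $\wt c=c_\beta/\mu$ on the cycle of $y$.

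\smallskip
\emph{Case 3: $q_\beta=3$.} Here $\rho=\pi$. If $\rho\notin\cT$, then $\rho P=0=P\pi$ and all monomials are unaffected.

Let $\rho\in\cT$, and put $\gamma=f\rho=\bar\beta=g\alpha$. Then $\beta\in\cC$, since $f\beta=g\sigma\in\cV$. By Lemma~\ref{special}(d), $n_\gamma\geq5$ and $g^3f\gamma=\gamma$. Thus the $g$-cycle of $\gamma$ contains $f\gamma\neq\gamma$ and avoids $w$, and $\gamma\in\wt\cT$. By \eqref{five}, the only relation still to be repaired is $u_\gamma=c_\beta y$.

By \eqref{ends} we have $P=E\cdot f\gamma$, where $E$ is a $g$-path starting with $\gamma$, of length $q_\gamma-3\geq2$. Replace the generator $\gamma$ by
\[
\gamma'=\gamma-c_\beta\lambda E.
\]
Then $\gamma'\cdot f\gamma=c_\beta y'$, as required.

This disturbs no other relation. In a monomial with at least four factors, the new terms have length at least $q_\gamma$ and contain $\gamma$, so they lie in $Z$. This covers the paths $\wt A$ and $\wt B$ along the cycle of $\gamma$. The extensions of $u_\gamma$ are not in (R2), because the cycle of $y$ has $\wt q=2$. The turn $\rho\gamma$ and its extensions do not change: $u_\rho$ is not special, since $\bar\rho=gf\gamma$, and so $\rho E=0$. In any other monomial of (R2) containing $\gamma$, it is the extending arrow. The new terms then contain a turn and have length at least $4$, so they lie in $Z$.

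\smallskip
(e) \emph{The new elements generate.} The path $P$ is either an arrow of $\wt Q$ different from $y$, or it has at least two factors. When $\gamma$ is changed as well, both $P$ and $E$ have at least two factors. So the new elements still span $eJe$ modulo $(eJe)^2$, and hence they generate it.
\end{proof}

\subsection{The proof of Theorem~\ref{main1}}
Part (ii) is Proposition~\ref{star} if $\cT\neq Q_1$. If $\cT=Q_1$, we take $\La=H$ and $e=1$.

We prove (i) for any hybrid algebra $H$ in place of $\La$. By Lemma~\ref{deg}, and since $K$ is itself a hybrid algebra, we may assume that $H$ is non-degenerate. After conjugation, $e$ is a sum of some of the $e_i$. If $H$ has one vertex, it is local and there is nothing to prove. Otherwise we remove the unwanted vertices one after another, applying Proposition~\ref{one} to the factor which contains the vertex. A factor with only that vertex is discarded. This gives
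\[
eHe/eZe\ \cong\ H_1/Z_1\times\dots\times H_r/Z_r
\]
with hybrid algebras $H_j$ to which Corollary~\ref{basis} applies.

Each $H_j/Z_j$ is indecomposable, because its quiver is connected and the arrows which are not loops are non-zero in it. Since $eZe\subseteq\bigoplus_i e_iJe_i$, the blocks of $eHe$ correspond to those of $eHe/eZe$. By Corollary~\ref{basis}, $eZe=\soc(eHe)$ and $Z_j=\soc H_j$. So each block of $eHe$ is socle equivalent to one of the $H_j$. \qed

\begin{remark}\label{local}
Part (ii) would be false if weighted surface algebras with one vertex were not allowed. Let $H$ have one vertex, two loops $a,b\in\cT$, and weight $m\geq2$. This algebra is of quaternion type, with basis $\cB$ and socle $Z$; see \cite[III.1]{E}. Suppose it is a block of $e\La e$, where $\La$ has at least two vertices. By the proof above, it is socle equivalent to a local hybrid algebra with a loop outside the distinguished triangles. So there are $x,y\in J\setminus J^2$ with $xy\in Z$.

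We have $a^2,b^2\in J^3$. Up to scalars and exchanging $a$ and $b$, it follows that $x\equiv y\equiv a$ modulo $J^2$. Multiplying $x$ on the left and $y$ on the right by units, we may assume $x=a+x_1$ and $y=a+y_1$. Here $x_1,y_1\in J^2$ are combinations of $g$-paths which end with $b$ and start with $b$, respectively. Then $xy\equiv c_bA_b+x_1a+ay_1$ modulo $Z$. The term $A_b$ cannot cancel, since it neither starts nor ends with $a$. This is a contradiction.
\end{remark}

\section{Stable Auslander--Reiten components}

We use two standard results. The first is due to Crawley-Boevey \cite[Theorem D]{CB}. Over a tame algebra, all but finitely many indecomposable modules $X$ of a given dimension, up to isomorphism, satisfy $\tau X\cong X$.

The second is due to Happel, Preiser and Ringel \cite{HPR}; see also \cite[Chapter 4]{Ben}. Let $d$ be a $\tau$-invariant function from a stable component to the positive integers. Suppose that $2d(X)\geq\sum_Y d(Y)$ for all $X$, where $Y$ runs, with multiplicities, over the non-projective indecomposable summands of the middle term of the almost split sequence ending in $X$. Then the tree class is in the list of Theorem~\ref{main2}. (The types $B_\infty$ and $C_\infty$ do not occur, as $K$ is algebraically closed.) The use of periodic modules to construct $d$ goes back to \cite{O,ES}.

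\begin{proof}[Proof of Theorem~\ref{main2}]
Since $\La$ is symmetric, $\tau=\Omega^2$. Let $S=\La/\rad\La$. Each component of the separated quiver of $\La$ is an unoriented cycle. Take the representation of such a component which has $K$ at each vertex, a scalar $\lambda\in K^*$ on one arrow, and the identity on the others. As $\lambda$ varies, these give pairwise non-isomorphic indecomposable $\La$-modules annihilated by $\rad^2\La$. By \cite{CB}, one of them is fixed by $\tau$. Let $W_0$ be the direct sum of one such module for each component. Then $\Omega^2W_0\cong W_0$, and there is an exact sequence
\begin{equation}\label{ses}
0\to S\to W_0\to S\to0 .
\end{equation}

Let $M$ be indecomposable and not projective. If $M$ is $\Omega$-periodic, let $W$ be the direct sum of the modules in its $\Omega$-orbit. Otherwise let $W=W_0\oplus\Omega W_0$. In both cases $\Omega W\cong W$, so $d=\dim\sHom(W,-)$ is $\tau$-invariant. It satisfies the inequality above, because $\sHom(W,-)$ is half exact. By that inequality, $d$ is either zero or everywhere positive on the component of $M$. So it suffices to show $d(M)\neq0$. This is clear if $M$ is periodic.

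Suppose $M$ is not periodic and $d(M)=0$. Then $\sHom(W_0,\Omega^nM)=0$ for all $n\in\mathbb Z$, and the long exact sequence of \eqref{ses} gives
\[
\sHom(S,\Omega^{n+1}M)\cong\sHom(S,\Omega^nM)\qquad\text{for all }n.
\]
For $X$ indecomposable and not projective, $\sHom(S,X)=\Hom(S,X)$ has the dimension of $\soc X$. So the modules $\Omega^nM$ have socles of the same dimension, and hence their dimensions are bounded. They are pairwise non-isomorphic, and none of them is fixed by $\tau$. This contradicts \cite{CB}.
\end{proof}

\end{document}
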